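\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Cutoff for the Card-Cyclic to Random Shuffle]
{Cutoff and Limit Profile for the Card-Cyclic to Random Insertion Shuffle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In one round of the card-cyclic to random insertion shuffle, each of $n$ cards is removed and
randomly reinserted, in the left to right order that the cards had when the round began. Pinsky
showed that one round leaves the deck far from uniform, and asked how many rounds are needed.
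We prove that the total variation distance after $m$ rounds is
$2\Phi(\kappa\sqrt n\,\lambda^m/2)-1+o(1)$, uniformly in $m$, where $\lambda$ and $\kappa$ are
spectral constants of an explicit integral operator. We also prove cutoff, and find its location,
when the order of removal is the same in every round. This solves a problem of Morris, Ning and Peres.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Regard a permutation $\sigma\in S_n$ of $[n]=\{1,\dots,n\}$ as a row of cards, with card $\sigma_j$
in position $j$. In one \emph{round} of the card-cyclic to random insertion shuffle, introduced by
Pinsky \cite{P}, the cards are taken in the order in which they lay at the start of the round, and
each is pulled out and put back in a uniformly random position. Let $p_n$ be the law of the deck
after one round started from the identity. Successive rounds form a random walk on $S_n$, whose law
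at time $m$ is the convolution power $p_n^{*m}$. Let $U_n$ be the uniform measure.

Pinsky proved that $\|p_n-U_n\|_\TV\to1$, and asked for which sequences $m_n$ the distance
$\|p_n^{*m_n}-U_n\|_\TV$ tends to $0$ and for which it tends to $1$. The order $\log n$ is known
\cite{MNP,J}. Our main result, Theorem \ref{profile}, answers the question completely: it gives the
distance up to $o(1)$ for every $m$. Theorem \ref{fixed} establishes cutoff for the other natural way
of iterating the shuffle.

We start with two results about a single round. The first replaces the shuffle by a procedure in
which no card is ever shifted.

\begin{theorem}\label{boxes}
Take a row of $n$ empty boxes. For $t=1,\dots,n$, throw card $t$ into an independent, uniformly chosen
box, ejecting the card already there, if any. Then put the ejected cards, in the order of their
ejection, into the empty boxes from left to right. The resulting permutation has law $p_n$.
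\end{theorem}

Let $\phi(z)=e^{1-z}-(1-z)e$. This is a strictly convex increasing bijection of $[0,1]$, with
$\phi(z)\asymp z^2$. Let $\psi=\phi^{-1}$, and put
\begin{equation}\label{f}
f(b,x)=e^{b-1}\Big(1+\frac{1_{\{b<\psi(x)\}}}{e^{\psi(x)}-1}\Big),\qquad b,x\in(0,1].
\end{equation}
This is the density found in \cite[Theorem 4]{P} for the limiting rescaled position $x$ of a card
numbered about $bn$. Its integral in either variable is $1$, and $f\in L^p$ for all $p<3$.
For $\mathbf b,\mathbf x\in(0,1]^k$, define
$$
f_{n,k}(\mathbf b,\mathbf x)=n^k\,p_n\big(\sigma_{\lceil nx_i\rceil}=\lceil nb_i\rceil,\ i=1,\dots,k\big)
$$
if the numbers $\lceil nb_i\rceil$ are distinct, and $f_{n,k}(\mathbf b,\mathbf x)=0$ otherwise.

\begin{theorem}\label{product}
\noindent i. For all $1\le k\le n$, one has $f_{n,k}\le\binom{n+k}k$.

\noindent ii. Fix $\gamma\in(0,\frac1{21})$ and let $\delta=n^{-\gamma}$. There is a constant $C$ such
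that, for all large $n$ and all $1\le N\le\delta^{21}n$, some function $\bar f=\bar f_{n,N}\ge0$
on $(0,1]^2$ satisfies
$$
\|\bar f-f\|_2\le C\sqrt\delta\qquad\text{and}\qquad
f_{n,N}(\mathbf b,\mathbf x)\le\prod_{i=1}^N\bar f(b_i,x_i)\quad\text{for all }\mathbf b,\mathbf x.
$$
\end{theorem}

As a consequence, the weak limit theorems \cite[Theorem 4 and Corollary 3]{P} hold in a local form.

\begin{corollary}\label{local}
For each fixed $k$, one has $\|f_{n,k}-f^{\otimes k}\|_2=O(n^{-1/264})$.
\end{corollary}

We turn to many rounds. Let $K$ be the operator on $L^2[0,1]$ with kernel $f$:
\begin{equation}\label{K}
Kg(b)=\int_0^1f(b,x)g(x)\,dx=e^{b-1}\int_0^1g+\int_b^1e^{b-z}g(\phi(z))\,dz.
\end{equation}
It is Hilbert--Schmidt, has norm $1$, and preserves the space $L^2_0$ of functions of mean zero.

\begin{proposition}\label{spectrum}
On $L^2_0$, the operator $K$ has an algebraically simple eigenvalue $\lambda\in(0,e^{-1}]$, and all
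its other eigenvalues have modulus less than $\lambda$.
\end{proposition}

By \eqref{K}, $\lambda$ is the largest number for which $\lambda(g-g')=g\circ\phi$ has a nonzero
solution with $g(1)=\int_0^1g=0$. Let $\chi$ and $\chi^*$ be real eigenfunctions of $K$ and $K^*$ for
$\lambda$, of unit norm and with $\langle\chi,\chi^*\rangle>0$. Put
$\kappa=1/\langle\chi,\chi^*\rangle$, and let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{profile}
One has
$$
\lim_{n\to\infty}\ \sup_{m\ge1}\Big|\,\|p_n^{*m}-U_n\|_\TV-
\Big(2\Phi\big(\tfrac12\kappa\sqrt n\,\lambda^m\big)-1\Big)\Big|=0.
$$
In particular, the distance after $m_n$ rounds tends to $0$ if and only if
$m_n-\frac{\log n}{2\log(1/\lambda)}\to+\infty$, and it tends to $1$ if and only if this difference
tends to $-\infty$.
\end{theorem}

\begin{remark}
Numerical work of Jonasson \cite{J} indicates that $0.21<\lambda<0.22$, which puts the cutoff at
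roughly $0.32\log n$ rounds. No numerical information is used in our proofs.
\end{remark}

In the \emph{fixed-label} shuffle, every round removes the cards in the order $1,\dots,n$, wherever
they happen to lie. Let $d_n(\tau,m)$ be its total variation distance from $U_n$ after $m$ rounds,
started from $\tau$. Let $-a$ be the largest real part of a nonzero root of
\begin{equation}\label{char}
e^{-\zeta}=1-\zeta.
\end{equation}
This constant appears in \cite{MNP}, where it is computed to be $a=2.0888\ldots$.

\begin{theorem}\label{fixed}
The fixed-label shuffle has cutoff at $\frac{\log n}{2a}\approx0.239\log n$ rounds. More precisely:

\noindent i. if $m_n-\frac{\log n}{2a}\to-\infty$, then $d_n(\id,m_n)\to1$;

\noindent ii. there is a constant $C$ such that if $m_n\ge\frac{\log n}{2a}+C\log\log n$, then
$\max_\tau d_n(\tau,m_n)\to0$.
\end{theorem}

\begin{remark}
For the fixed-label shuffle we do not determine the exact width of the window, nor a limit profile.
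\end{remark}

Theorems \ref{boxes}--\ref{fixed} are proved in sections 2--5. Corollary \ref{local} is proved at the
end of section 3, and Proposition \ref{spectrum} at the beginning of section 4. The letters $C$ and
$c$ denote positive constants that may change from line to line, and $n$ is always taken large.

\medskip

We close the introduction with earlier work. Morris, Ning and Peres \cite{MNP} showed that the
fixed-label shuffle needs between about $\frac{\log n}{2+2a}\approx0.162\log n$ and $6.59\log n$
rounds, and they left cutoff as an open problem. Jonasson \cite{J} studied the walk $p_n^{*m}$, under
the name of shuffling with relabeling. He noted that the upper bound of \cite{MNP} carries over, and he
obtained a lower bound of order $\log n$ from a computer-assisted estimate of the second eigenvalue
of a discretization of $K$. For the random to random insertion shuffle, which motivated \cite{P},
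Bernstein and Nestoridi \cite{BN} proved cutoff at $\frac34n\log n$ steps. They also deduced improved,
though not sharp, upper bounds for cyclic insertions.

Several of our tools come from elsewhere. The Fourier method is that of Diaconis and Shahshahani
\cite{DS}, and reading a limit profile from the representations with a long first row follows
Teyssier \cite{T}. Playing a trace bound against a large multiplicity goes back to Sarnak and Xue
\cite{SX}; Jiang \cite{Ji} uses multiplicities in the action on tuples of cards for the Thorp shuffle.
Inserting a card next to a random card, following a barrier through the deck, and the moving average
equation behind \eqref{char} all come from \cite{MNP}. Our left to right exploration of the resulting
genealogy is a discrete relative of Lambert's contour process \cite{L}. The entropy chain rule was
applied to shuffles by Morris \cite{M}, and part (i) of Theorem \ref{fixed} uses Wilson's method \cite{W}.

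\section{Proof of Theorem \ref{boxes}}

We record the history of $T$ steps of the fixed-label shuffle in a single list. Here we need only
$T=n$, and the general case is used in section 5. An \emph{item} is an integer $i\in(-n,T]$, and it
stands for card $i\bmod n$. It is \emph{old} if $i\le0$ and \emph{new} otherwise. Begin with a
\emph{marker}, followed by the old items in the initial order of the deck. For $s=1,\dots,T$, choose
the \emph{parent} of $s$ uniformly from the marker and the $n-1$ items in $(s-n,s)$, and insert $s$
immediately to the right of its parent. Nothing is deleted. The order of the items in $(s-n,s]$ is
then the deck after $s$ steps.

Call an ordering of a set of items \emph{admissible} if its old items are in their initial order, and
$j<i+n$ whenever item $j$ immediately follows item $i$.

\begin{lemma}\label{list}
Let $A$ be a set of items. Run the construction on $A$ alone, so that each new $s\in A$ chooses its
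parent from the marker and $A\cap(s-n,s)$. This gives a bijection between the choices of parents and
the admissible orderings of $A$.
\end{lemma}

\begin{proof}
Induct on the number of new items, and let $s$ be the largest one. In an admissible ordering, $s$
directly follows the marker or an item in $(s-n,s)$, and deleting $s$ leaves an admissible ordering.
Conversely, inserting $s$ at such a place preserves admissibility.
\end{proof}

Call $(\sigma,J,Z)$ a \emph{compatible triple} if $\sigma\in S_n$, the sets $J=\{y_1<\dots<y_r\}$ and
$Z=\{z_1<\dots<z_r\}$ are subsets of $[n]$ of the same size $r\ge0$, and $\sigma_{y_j}<z_j$ for all $j$.
We show that the $n^n$ outcomes of either procedure are in bijection with the compatible triples,
with $\sigma$ the final deck. This proves the theorem.

For the shuffle, take $T=n$ and start from the identity. Let $\sigma$ be the order of the new items.
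Let $J$ be the set of $y$ such that $\sigma_y$ directly follows an old item, and let $z_j-n$ be the old
item preceding $\sigma_{y_j}$. These data determine how the old and new items are interleaved.
Admissibility says exactly that $\sigma_{y_j}<z_j$ for all $j$, so Lemma \ref{list} gives the bijection.

For the boxes, let $X_t$ be the box into which card $t$ is thrown. Let $J$ be the set of boxes left
empty by the throws, and $Z$ the set of cards that eject another card. Then $z_j$ ejects $\sigma_{y_j}$,
so the triple is compatible. Conversely, given a compatible triple, the arrows $\sigma_{y_j}\to z_j$
split $[n]$ into increasing chains, which end at the cards $\sigma_y$ with $y\notin J$. The triple
arises from exactly one sequence $(X_t)$, namely the one that throws the whole chain ending at
$\sigma_y$ into box $y$. \hfill$\square$

\medskip

We record the conditional structure of a uniform compatible triple. Put $w_j=z_j-j$. This is the
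number of occupied boxes just before card $z_j$ is thrown, and it is nondecreasing in $j$.
Given $(J,Z)$, the permutation $\sigma$ can be generated as follows.
\begin{equation}\label{generate}
\parbox{0.85\textwidth}{For $j=1,\dots,r$, choose $\sigma_{y_j}$ uniformly from the $w_j$ unused cards
less than $z_j$. Then arrange the other $n-r$ cards uniformly in the positions outside $J$.}
\end{equation}
The number of possibilities does not depend on $J$. Hence, given $Z$, the set $J$ is a uniform
$r$-subset of $[n]$.

\section{Proofs of Theorem \ref{product} and Corollary \ref{local}}

We use the boxes throughout. Fix distinct cards $u_1,u_2,\dots$ and distinct positions
$v_1,v_2,\dots$ ($k$ of each in part (i), and $N$ of each in part (ii)), and call them \emph{marked}.
Let $\mathcal E$ be the event that $\sigma_{v_i}=u_i$ for all $i$.

\medskip
\noindent\emph{Proof of (i).} On $\mathcal E$, some $l$ of the marked cards are ejected, in an order
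dictated by their positions. There are at most $\binom kl\binom nl$ choices for these cards and their
ejection times. Each choice imposes on every marked card a condition of the form $X_{u_i}=v_i$, or
$X_{u_i}=X_t$ for a specified $t>u_i$. Revealing $X_n,X_{n-1},\dots$ in turn, we see that these
conditions hold together with probability $n^{-k}$. Finally, $\sum_l\binom kl\binom nl=\binom{n+k}k$.

\medskip
\noindent\emph{Proof of (ii).} Put
$$
Y=\lceil N\delta^{-3}\rceil,\qquad t_0=\lceil\sqrt{nY}/10\rceil,\qquad L=\lceil2\sqrt{nY}\rceil .
$$
Thus $Y\le2\delta^{18}n$. Positions up to $Y$ lie near the singularity of $f$ and will be treated separately.

\smallskip
\noindent\emph{A good event.} Let $D(t)=|Z\cap[1,t]|$ and
$\bar D(t)=\frac ne\phi(\frac tn)=t-n(1-e^{-t/n})$. Then $t^2/3n\le\bar D(t)\le t^2/2n$ for $t\le n$.
Given the past, card $t$ ejects a card with probability $(t-1-D(t-1))/n$. It follows that
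$ED(t)=\bar D(t)+O(t/n)$, and that
$$
D(t)-ED(t)=\sum_{s\le t}(1-1/n)^{t-s}\xi_s,
$$
where the $\xi_s$ are martingale differences with $|\xi_s|\le1$ and conditional variance at most $s/n$.
Freedman's inequality \cite{F} gives
\begin{equation}\label{freedman}
P(|D(t)-ED(t)|>x)\le2\exp\Big(-\frac{x^2}{2(t^2/n+x)}\Big).
\end{equation}
Let $\mathcal G$ be the event that, for all integers $t\in[t_0,n]$ and $y\in[Y,n]$,
$$
|D(t)-\bar D(t)|\le\delta t^2/n\qquad\text{and}\qquad\big||J\cap[y]|-yr/n\big|\le\delta y.
$$
By \eqref{freedman} and Hoeffding's inequality for sampling without replacement \cite{H},
\begin{equation}\label{bad}
P(\mathcal G^c)\le4ne^{-c\delta^2Y}\le4ne^{-cN/\delta}\le(\delta/n)^N.
\end{equation}

On $\mathcal G$ we have $r=D(n)=n/e+O(\delta n)$. We also have $D(L)\ge Y$, so that
\begin{equation}\label{corner}
y_j\le Y\quad\text{implies}\quad z_j\le L.
\end{equation}
Since $w_j=z_j-D(z_j)$,
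\begin{equation}\label{w}
z_j\ge t_0\quad\text{implies}\quad w_j=(1+O(\delta))\,n(1-e^{-z_j/n}).
\end{equation}
If $y_j>Y$, then $D(z_j)=j=(1+O(\delta))y_j/e$, which exceeds $D(t_0)$. Hence $z_j>t_0$ and
$\phi(z_j/n)=(1+O(\delta))y_j/n$. As $\psi$ is concave and $\psi(0)=0$, we conclude that
\begin{equation}\label{z}
y_j>Y\quad\text{implies}\quad z_j>t_0\ \text{ and }\ z_j=(1+O(\delta))\,n\psi(y_j/n).
\end{equation}

Let $H(u,t)$ be the sum of $1/w_j$ over those $j$ for which $u<z_j<t$ and $y_j$ is unmarked.
We claim that on $\mathcal G$,
\begin{equation}\label{H}
H(u,t)\ge(t-u)/n-C\delta,\qquad1\le u<t\le n+1.
\end{equation}
To see this, keep only the terms with $z_j>\delta n$, and note that $\delta n\ge t_0$. Each such term
is at most $C/(\delta n)$, so restoring the marked ones changes the sum by at most
$CN/(\delta n)\le C\delta$. By \eqref{w}, the sum is now $(1+O(\delta))\int g\,dD$ over the relevant
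interval, where $g(s)=1/(n(1-e^{-s/n}))$. We have $g\,d\bar D=ds/n$, $g\le C/s$, $|g'|\le C/s^2$ and
$|D-\bar D|\le C\delta s^2/n$. Integration by parts therefore gives \eqref{H}.

\smallskip
\noindent\emph{Conditioning on $(J,Z)$.} Put $t_i=z_j$ if $v_i=y_j\in J$, and $t_i=n+1$ if $v_i\notin J$.
For $\mathcal E$ to occur in \eqref{generate}, each step with $y_j$ marked must select the prescribed
card. Each step with $y_j$ unmarked must avoid all the cards $u_i$ with $u_i<z_j<t_i$. If there are
$l$ of these, it does so with probability $1-l/w_j\le e^{-l/w_j}$. Therefore
\begin{equation}\label{cond}
P(\mathcal E\mid J,Z)\le\prod_{i:\,v_i=y_j\in J}\frac{1_{\{u_i<z_j\}}\,e^{-H(u_i,z_j)}}{w_j}
\ \prod_{i:\,v_i\notin J}\frac{e^{-H(u_i,n+1)}}{n-r-N}.
\end{equation}

Fix $I\subset[N]$, and work on the part of $\mathcal G$ where $\{i:v_i\in J\}=I$. Suppose that
$v_i>Y$, and write $b=u_i/n$ and $z=\psi(v_i/n)$. By \eqref{w}--\eqref{H}, the $i$-th factor in
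\eqref{cond} is at most
$$
\frac{1+C\delta}n\cdot\frac{1_{\{b<(1+C\delta)z\}}\,e^{b-z}}{1-e^{-z}}\quad(i\in I),\qquad\quad
\frac{1+C\delta}n\cdot\frac{e^{b-1}}{1-e^{-1}}\quad(i\notin I).
$$
A factor with $v_i\le Y$ and $i\notin I$ is at most $C/n$. Let $I_0=\{i\in I:v_i\le Y\}$ and $k=|I_0|$.
By \eqref{corner} and the monotonicity of $w_j$, the product of the factors indexed by $I_0$ is at most
$$
\Xi_k\prod_{i\in I_0}1_{\{u_i\le L\}},\qquad\text{where}\quad
\Xi_k=1_{\{r\ge k,\ z_k\le L\}}\prod_{j=1}^k\frac1{w_j},\quad\Xi_0=1.
$$

\smallskip
\noindent\emph{Averaging.} The variable $\Xi_k$ depends only on $Z$. Given any $Z$ with
$r=n/e+O(\delta n)$, consider the probability that $J$ agrees with $I$ at the marked positions beyond
$Y$. It is at most a product with a factor $r/(n-N)\le(1+C\delta)e^{-1}$ for each such $i\in I$, and a
factor $(n-r)/(n-N)\le(1+C\delta)(1-e^{-1})$ for each such $i\notin I$. Next, any prescribed values of
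$z_1,\dots,z_k$ have probability at most $\prod_{j\le k}(w_j/n)$. Hence
$$
E\,\Xi_k\le\binom Lkn^{-k}\le\frac{(L/n)^k}{k!}\le e^{\delta N}\Big(\frac L{n\delta N}\Big)^k.
$$
The resulting bound has product form, and so does its sum over $I$. We absorb $e^{\delta N}$ by giving
a factor $e^\delta$ to each card, and we absorb \eqref{bad} by using
$\prod_iA_i+\delta^N\le\prod_i(A_i+\delta)$ for $A_i\ge0$. Note also that
$\psi(\lceil nx\rceil/n)=(1+O(\delta))\psi(x)$ for $x>Y/n$. This gives the required product bound, with
\begin{equation}\label{fbar}
\bar f(b,x)=\begin{cases}
(1+C\delta)\,e^{b-1}\Big(1+\dfrac{1_{\{b<(1+C\delta)\psi(x)\}}}{e^{\psi(x)}-1}\Big),&x>Y/n;\\[3mm]
C+\dfrac{CL}{\delta N}\,1_{\{b\le L/n\}},&x\le Y/n.
\end{cases}
\end{equation}
Recall that $\psi(x)\asymp\sqrt x$. The region $x>Y/n$ contributes at most
$C\delta^2+C\delta\int_0^1\psi(x)^{-1}dx\le C\delta$ to $\|\bar f-f\|_2^2$. The region $x\le Y/n$
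contributes at most
$$
C\sqrt{Y/n}+\frac{CL^3Y}{n^2\delta^2N^2}\le C\delta^9+C\sqrt{N/n}\ \delta^{-19/2}\le C\delta.
\eqno\square
$$

\medskip
\noindent\emph{Proof of Corollary \ref{local}.} Take $\gamma=1/22$ and $N=k$. The positive part of
$f_{n,k}-f^{\otimes k}$ has $L^2$ norm $O(\sqrt\delta)$. Since $\int f_{n,k}=1-O(1/n)$, the negative part
has $L^1$ norm $O(\sqrt\delta)$. The negative part is also bounded by $f^{\otimes k}\in L^{5/2}$.
The inequality $\|\cdot\|_2\le\|\cdot\|_1^{1/6}\|\cdot\|_{5/2}^{5/6}$ now gives the bound
$O(\delta^{1/12})$. \hfill$\square$

\section{Proofs of Proposition \ref{spectrum} and Theorem \ref{profile}}

\noindent\emph{Proof of Proposition \ref{spectrum}.} The map $g\mapsto G(b)=\int_0^bg$ identifies
$L^2_0$ with the Sobolev space $H^1_0[0,1]$. By \eqref{K},
$$
\int_0^bKg=e^{-1}\int_0^1(G\circ\phi)'(z)\,\frac{e^{b\wedge z}-1}{e^z-1}\,dz.
$$
An integration by parts shows that $K$ becomes the compact operator
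$$
\Gamma G(b)=(e^b-1)\int_b^1\frac{e^{z-1}}{(e^z-1)^2}\,G(\phi(z))\,dz.
$$
It preserves the cone of nonnegative functions, and $\sup|\Gamma G|\le e^{-1}\sup|G|$. If $G\ge0$ and
$G(x_0)>0$, then $\Gamma^jG>0$ on $(0,\psi^j(x_0))$, and the iterates $\psi^j(x_0)$ increase strictly
to $1$. In particular, a nonnegative $G$ with support $[\frac13,\frac12]$ satisfies $\Gamma G\ge cG$.
So the spectral radius $\lambda$ is positive, and $\lambda\le e^{-1}$.

The Krein--Rutman theorem \cite{KR} applies to any compact operator of positive spectral radius that
preserves a closed cone with dense linear span. It says that $\lambda$ is an eigenvalue, and that
$\Lambda\Gamma=\lambda\Lambda$ for some nonzero continuous functional $\Lambda$ that is nonnegative on
the cone. In fact $\Lambda(G)>0$ for every nonzero $G\ge0$. Otherwise $\Lambda$ would vanish on every
$\Gamma^jG$, hence on every nonnegative function with compact support in $(0,1)$, and hence everywhere.

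Suppose that $\Gamma G=\mu G$, with $G\neq0$ and $|\mu|=\lambda$. Then $\Gamma|G|-\lambda|G|$ is
nonnegative and is annihilated by $\Lambda$, so it vanishes. Equality in $|\Gamma G|\le\Gamma|G|$ forces
$G$ to have constant argument. Thus $\mu=\lambda$ and $\Lambda(G)\ne0$. Since no eigenfunction for
$\lambda$ is annihilated by $\Lambda$, the eigenspace is one-dimensional and there is no Jordan block.
\hfill$\square$

\medskip
Let $K_0g=Kg-\int g$, and let $\mathcal Pg=\kappa\langle g,\chi^*\rangle\chi$. Since $K_0$ is
Hilbert--Schmidt, the proposition gives
\begin{equation}\label{power}
\|\lambda^{-s}K_0^s-\mathcal P\|_\HS\to0\quad(s\to\infty),\qquad\|\mathcal P\|_\HS=\kappa.
\end{equation}

\medskip
\noindent\emph{Proof of Theorem \ref{profile}.} The distance is nonincreasing in $m$. It therefore
suffices to show that it tends to $2\Phi(\theta/2)-1$ along any sequence of pairs $(n,m)$ for which
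$n\to\infty$ and $\kappa\sqrt n\lambda^m\to\theta\in(0,\infty)$. Fix such a sequence, and let $h$ be
the density of $p_n^{*m}$ with respect to $U_n$. Steps 1--3 will show that
\begin{equation}\label{L2}
\limsup E_{U_n}h^2\le e^{\theta^2},
\end{equation}
and Step 4 will identify $h$.

We use standard facts on the representations of $S_n$; see \cite{S}. For a shape or skew shape $\rho$,
let $d_\rho$ be the number of its standard tableaux. We identify a partition $\rho$ of $n$ with the
corresponding unitary irreducible representation, and put $\hat p(\rho)=\sum_\sigma p_n(\sigma)\rho(\sigma)$.
Say that $\rho=(n-k,\alpha)$, where $\alpha\vdash k$, has \emph{level} $k$. Then
$d_\rho\le\binom nkd_\alpha$. By Young's rule, the space of vectors in $\rho$ fixed by $S_{n-N}$ has
dimension $d_{\rho/(n-N)}$. This is also the multiplicity of $\rho$ in the action on $N$-tuples of
distinct points. One has
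\begin{equation}\label{mult}
d_{\rho/(n-N)}=\begin{cases}0,&N<k;\\ \binom Nkd_\alpha,&N=k\ \text{ or }\ k\le N\le n-k.\end{cases}
\end{equation}
Define
$$
T_k(s)=\sum_{\rho=(n-k,\alpha)}d_\alpha\|\hat p(\rho)^s\|_\HS^2 .
$$
Then $T_k(s+s')\le T_k(s)T_k(s')$, and Plancherel's formula gives
\begin{equation}\label{planch}
E_{U_n}h^2\le1+\sum_{k=1}^{n-1}\binom nkT_k(m).
\end{equation}

Let $K_{n,k}$ be the operator on $L^2((0,1]^k)$ with kernel $f_{n,k}$. Let $\mathcal H_k$ be the space
of functions of $(\lceil nx_1\rceil,\dots,\lceil nx_k\rceil)$ that vanish when two of these indices
coincide. It carries the action of $S_n$ on $k$-tuples of distinct points. The operator $K_{n,k}$ is
the $p_n$-average of this action on $\mathcal H_k$, and it is zero on the orthogonal complement.
By \eqref{mult},
\begin{equation}\label{trace}
\binom NkT_k(s)\le\|K_{n,N}^s\|_\HS^2\qquad\text{if $N=k$ or $k\le N\le n-k$.}
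\end{equation}
Let $\delta=n^{-\gamma}$, where $\gamma\in(0,\frac1{22})$ will be chosen in Step 1.

\smallskip
\noindent\emph{Step 1: the levels $k>\delta^{22}n$.} Let $\Pi_J$ be the orthogonal projection, in
$\rho$, onto the vectors fixed by all permutations of the complement of $J$. By \eqref{generate},
$E(\rho(\sigma)\mid J,Z)=E(\rho(\sigma)\mid J,Z)\,\Pi_J$. Given $r$, the set $J$ is uniform, so by
Schur's lemma $E(\Pi_J\mid r)$ is the scalar $d_{\rho/(n-r)}/d_\rho$. Thus, for any unit vector $\xi$,
$$
\|\hat p(\rho)\xi\|^2\le E\|\Pi_J\xi\|^2=E\big(d_{\rho/(n-r)}/d_\rho\big).
$$
Suppose that $r\le0.4n$. The ratio vanishes unless $k\le r$. In that case
$d_\rho\ge d_{\rho/(k)}=\binom{n-k}kd_\alpha$, so the ratio is at most
$\binom rk/\binom{n-k}k\le(2/3)^k$. By \eqref{freedman}, $P(r>0.4n)\le e^{-cn}$. Hence
$\|\hat p(\rho)\|^2\le e^{-c_1k}$ in operator norm for all large $k$, where $c_1>0$ is absolute.

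By \eqref{trace} and part (i) of Theorem \ref{product}, $T_k(1)\le\int f_{n,k}^2\le\binom{n+k}k$. So
$$
\binom nkT_k(m)\le\big(2e^2\delta^{-44}e^{-c_1(m-1)}\big)^k .
$$
Since $m\sim\log n/(2\log(1/\lambda))$, we may fix $\gamma$ so small that the right side is at most
$2^{-k}$. These levels then contribute $o(1)$ to \eqref{planch}.

\smallskip
\noindent\emph{Step 2: a summable bound for $k\le\delta^{22}n$.} The constants in this step do not
depend on $k$. Let $s\ge1$ satisfy $\lambda^{2s}\ge\delta^{1/3}$, and put
$N=\lceil k\lambda^{-2s}\rceil\le\delta^{21}n$. Let $\bar K$ be the operator with kernel $\bar f_{n,N}$.
Since $\|K\|=1$ and $s=O(\log n)$, telescoping gives
$\|\bar K^s-K^s\|_\HS\le Cs\sqrt\delta\le\delta^{1/3}$. By \eqref{power},
$\|K^s\|_\HS^2=1+\|K_0^s\|_\HS^2\le1+C\lambda^{2s}$. Hence $\|\bar K^s\|_\HS^2\le1+C\lambda^{2s}$ as well.

Pointwise bounds between nonnegative kernels are preserved under composition. So part (ii) of
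Theorem \ref{product} yields
$$
\|K_{n,N}^s\|_\HS^2\le\|\bar K^s\|_\HS^{2N}\le(1+C\lambda^{2s})^N\le e^{2Ck}.
$$
On the other hand, $\binom Nk\ge(N/k)^k\ge\lambda^{-2sk}$. Thus \eqref{trace} gives
$T_k(s)\le(C\lambda^{2s})^k$. Now $m$ is a sum of a bounded number of such integers $s$. Therefore
$T_k(m)\le(C\lambda^{2m})^k$, and
\begin{equation}\label{dominate}
\binom nkT_k(m)\le C^k/k!.
\end{equation}

\smallskip
\noindent\emph{Step 3: fixed $k$.} Let $\mathcal V_k\subset\mathcal H_k$ consist of the functions whose
integral in each variable is zero, and let $Q$ be the orthogonal projection onto $\mathcal V_k$.
Integrating out a variable is an equivariant map to $\mathcal H_{k-1}$, which has no constituent of
level $k$. So $\mathcal V_k$ is invariant under $K_{n,k}$ and contains the level $k$ part of
$\mathcal H_k$. Consequently $T_k(m)\le\|K_{n,k}^mQ\|_\HS^2$.

Put $A=\lambda^{-k}K_0^{\otimes k}$ and $B=\lambda^{-k}(K_{n,k}-K^{\otimes k})Q$. On $\mathcal V_k$ we
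have $K^{\otimes k}=K_0^{\otimes k}$, and hence $\lambda^{-k}K_{n,k}=A+B$ there. The powers of $A$ are
bounded by \eqref{power}, and $m\|B\|_\HS\to0$ by Corollary \ref{local}. Expanding the power gives
$\|(A+B)^m-A^m\|_\HS\le C(e^{Cm\|B\|_\HS}-1)\to0$. Using \eqref{power} again, we obtain
\begin{equation}\label{fixedk}
\|\lambda^{-km}K_{n,k}^mQ-\mathcal P^{\otimes k}Q\|_\HS\to0.
\end{equation}
Thus $\limsup\binom nkT_k(m)\le\theta^{2k}/k!$. Together with \eqref{planch}, \eqref{dominate} and
Step 1, this proves \eqref{L2}.

\smallskip
\noindent\emph{Step 4: a test function.} Fix an integer $q\ge1$ and real continuous functions
$\tilde\chi,\tilde\chi^*$ of mean zero and unit norm. Put
$\omega=\langle\tilde\chi,\chi\rangle\langle\tilde\chi^*,\chi^*\rangle$. Define $g_0$ on $[n]$ by
$g_0(j)=\tilde\chi(j/n)$ minus a constant. For $1\le i\le q$, define $g_i(j)=\tilde\chi^*(j/n)$ minus a
constant when $j\equiv i\pmod q$, and $g_i(j)=0$ otherwise. The constants are chosen so that each
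function sums to zero, and they are $o(1)$. Let
$$
F_i(\sigma)=\sqrt{q/n}\sum_{j=1}^ng_i(j)g_0(\sigma_j),\qquad\Psi=\prod_{i=1}^q\big(1+\theta F_i/\sqrt q\big).
$$
We use the theorem of Wald and Wolfowitz \cite{WW} in the following form. If $x_j$ and $y_j$ are
uniformly bounded arrays with zero sums, whose mean squares tend to $\alpha$ and $\beta$, then under
$U_n$ every moment of $n^{-1/2}\sum_jx_jy_{\sigma_j}$ tends to that of $N(0,\alpha\beta)$. Apply this to
the linear combinations of the $F_i$. We find that $(F_1,\dots,F_q)$ converges under $U_n$, with all
moments, to a vector $(\xi_1,\dots,\xi_q)$ of independent standard normal variables. In particular,
$E_{U_n}\Psi^2\to(1+\theta^2/q)^q$.

View the $g_i$ as step functions on $(0,1]$. For $i\ge1$ they have disjoint supports, and they converge
weakly to $\tilde\chi^*/q$. If $I\subset[q]$ has size $k\ge1$, then $G=\bigotimes_{i\in I}g_i$ lies in
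$\mathcal V_k$. So \eqref{fixedk} gives
$$
E_{U_n}\Big(h\prod_{i\in I}F_i\Big)=(qn)^{k/2}\langle g_0^{\otimes k},K_{n,k}^mG\rangle
\to(\theta\omega/\sqrt q)^k .
$$
Summing over $I$, we get $E_{U_n}(h\Psi)\to(1+\omega\theta^2/q)^q$. By \eqref{L2},
$$
\limsup E_{U_n}(h-\Psi)^2\le e^{\theta^2}-2(1+\omega\theta^2/q)^q+(1+\theta^2/q)^q.
$$
The right side is arbitrarily small when $q$ is large and $\tilde\chi,\tilde\chi^*$ are close to
$\chi,\chi^*$. Finally, $E_{U_n}|\Psi-1|\to E|\prod_i(1+\theta\xi_i/\sqrt q)-1|$. As $q\to\infty$, the
last product is bounded in $L^2$ and converges in law to $e^{\theta\xi_1-\theta^2/2}$. Hence
$$
\tfrac12E_{U_n}|h-1|\to\tfrac12E|e^{\theta\xi_1-\theta^2/2}-1|=2\Phi(\theta/2)-1.\eqno\square
$$

\section{Proof of Theorem \ref{fixed}}

We use the list of section 2, and write $i\prec j$ if $i$ is to the left of $j$. Intervals of items are
intervals of integers. For a root $\zeta$ of \eqref{char}, put $c_\zeta(y)=\int_0^ye^{-\zeta x}dx$.
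Then $c_\zeta(1)=1$. This identity shows that the nonzero roots have negative real part. They are not
real, and only finitely many of them lie in any vertical strip.

\medskip
\noindent\emph{Proof of (i).} Let $\zeta$ be a root with real part $-a$. Both $\zeta$ and $0$ are simple
zeros of $z\mapsto\int_0^1e^{-zx}dx-1$. By Rouch\'e's theorem, the equation
$\frac1n\sum_{l=1}^{n-1}\beta^{-l}=1$ has solutions $\beta_1=e^{\zeta/n+O(n^{-2})}$ and
$\beta_2=e^{O(n^{-2})}$. For $\nu=1,2$ and $0\le d\le n-1$, put
$c_\nu(d)=\frac1n\sum_{l=1}^{n-1-d}\beta_\nu^{-l}$. These numbers are uniformly bounded, and
$$
c_\nu(0)=1,\qquad c_\nu(n-1)=0,\qquad c_\nu(d+1)+1/n=\beta_\nu c_\nu(d).
$$
Let $\epsilon_{ij}=-\epsilon_{ji}=1$ if $i\prec j$, let $\epsilon_{ii}=0$, and define
$$
\Theta_s=\sum_{i,j\in(s-n,s]}c_1(s-i)c_2(s-j)\epsilon_{ij}.
$$
At the end of each round, this is one fixed function of the deck. Let $I=(s-n,s)$. For $j\in I$, the
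conditional mean of $\epsilon_{sj}$ given the first $s-1$ steps is $\frac1n\sum_{i\in I}\epsilon_{ij}$.
Since $\sum_{i,j\in I}\epsilon_{ij}=0$, the conditional mean of $\Theta_s$ is
$$
\sum_{i,j\in I}\big(c_1(s-i)+\tfrac1n\big)\big(c_2(s-j)+\tfrac1n\big)\epsilon_{ij}=\beta_1\beta_2\Theta_{s-1}.
$$
Moreover, $\Theta_s$ differs from this mean by $O(n)$. As $|\beta_1\beta_2|^2\le1-c/n$, we get
$E|\Theta_s-E\Theta_s|^2\le Cn^3$ for all $s$. The same recursion, with stationarity, gives variance at
most $Cn^3$ under $U_n$, where the mean is zero. Starting from the identity,
$$
n^{-2}\Theta_0\to\int_0^1c_\zeta(y)\big(\tfrac12-y^2\big)dy=\frac{2\zeta+3}{3\zeta^2}\ne0.
$$
So $|E\Theta_{mn}|\ge cn^2e^{-am}$ for $m\le\log n$. Under the hypothesis of (i), this is of larger order
than $n^{3/2}$, and Chebyshev's inequality completes the proof.

\medskip
\noindent\emph{Proof of (ii).} Let $\Ent$ denote entropy relative to the uniform measure, and put
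$\ell=\log n$. We show that every round contracts the entropy by a constant factor, and that the
entropy is $O(\ell^{21})$ after $\lceil\ell/2a\rceil$ rounds. Part (ii) then follows from Pinsker's
inequality.

\begin{lemma}\label{contract}
If one round takes a random deck $\tau$ to $\tau'$, then $\Ent(\tau')\le(1-e^{-1})\Ent(\tau)$.
\end{lemma}

\begin{proof}
This is the usual argument for Shearer's inequality. Sort $n$ independent uniform points of $[0,1]$,
and assign them to the cards in the order $\tau$. Let $\xi_i$ be the point given to card $i$. Then
$\Ent(\xi)=\Ent(\tau)=\sum_ie_i$, where $e_i\ge0$ is the mean conditional relative entropy of $\xi_i$
given $\xi_1,\dots,\xi_{i-1}$. By the chain rule and convexity, the relative order of any set $Z$ of
cards has relative entropy at most $\sum_{i\in Z}e_i$.

Now let $Z$ be the set of old items that are chosen as parents during the round. The parents are
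independent of $\tau$, and $\tau'$ is a function of the parents and of the relative order of $Z$.
Since a round preserves $U_n$, data processing gives $\Ent(\tau')\le\sum_iP(i\in Z)e_i$. Finally,
$P(i\in Z)\le1-(1-1/n)^{n-1}\le1-e^{-1}$.
\end{proof}

The constant $a$ enters through a deterministic lemma. Say that a set $A$ is
\emph{$(M,\delta)$-regular} on an interval if $\big||A\cap I|/M-|I|/n\big|\le\delta$ for all its
subintervals $I$ with $|I|\le n$. We write $\osc$ for the supremum minus the infimum, and $\avg$ for
the average.

\begin{lemma}\label{average}
Let $\frac1n\le\delta\le\frac1{20}$, and let $A\subset(0,kn]$ be $(M,\delta)$-regular on $(0,kn]$.
Suppose that $g:A\to\mathbb R$ satisfies $|g(j)-\avg_{A\cap(j-n,j)}g|\le\eta$ for all $j\in A$ with
$j>n$. Then, for $1\le l\le k$ and an absolute constant $C$,
$$
\osc_{A\cap((l-1)n,kn]}g\le Ce^{-(a-C\delta)l}\osc_{A\cap(0,n]}g+Ck\eta.
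$$
\end{lemma}

\begin{proof}
We first consider the continuous problem. For bounded $G$ on $[0,1]$, the equation
$H(x)=\int_x^1G+\int_0^xH$ has the solution
$$
H(x)=\mathcal TG(x)=e^x\Big(\int_0^1G-\int_0^xe^{-z}G(z)\,dz\Big).
$$
The operator $\mathcal T$ fixes constants and maps bounded functions to Lipschitz functions, so it is
compact on $C[0,1]$. If $\mathcal TG=\beta G$ with $\beta\ne0$ and $G\neq0$, then differentiation shows
that $G$ is a multiple of $e^{\zeta x}$, where $\zeta=1-1/\beta$. Setting $x=0$ then shows that
$\beta=e^\zeta$, and so $\zeta$ solves \eqref{char}.

These eigenvalues are algebraically simple. Indeed, extend any $G$ by $G(1+x)=\mathcal TG(x)$. Since
$c_\zeta(1)=1$ and $1-c_\zeta'=\zeta c_\zeta$, the derivative of
$t\mapsto\int_t^{t+1}c_\zeta(y-t)G(y)\,dy$ is $\zeta$ times the function itself. So
$G\mapsto\int_0^1c_\zeta G$ is a left eigenvector for $e^\zeta$. Its value on $e^{\zeta x}$ is $e^\zeta$,
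or $\frac12$ when $\zeta=0$, and this is not zero. It follows that
\begin{equation}\label{Tdecay}
\osc\mathcal T^lG\le Ce^{-al}\osc G.
\end{equation}

Now consider the chain that jumps from $j$ to a uniform point of $A\cap(j-n,j)$. Each jump has length
at least $n/4$ with probability at least $\frac12$, so the chain reaches $(0,n]$ in $O(k)$ expected steps.
Hence $g$ is within $Ck\eta$ of the exact solution with the same values on $(0,n]$, and we may assume
that $\eta=0$. Extend $g$ to all integers in $(n,kn]$ by the averaging formula. Let $\omega_l$ be its
oscillation beyond $(l-1)n$. By the maximum principle, this equals its oscillation on $((l-1)n,ln]$.

Let $l\ge2$. Subtracting a constant, assume that $|g|\le\omega_{l-1}$ beyond $(l-2)n$. For $j>(l-1)n$,
$$
|g(j+1)-g(j)|\le C\omega_{l-1}\big(1_A(j)+1_A(j+1-n)\big)/M.
$$
So $g$ has total variation $O(\omega_{l-1})$ on any interval of length $n$ beyond $(l-1)n$. Summation
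by parts and regularity now give
$$
g(j)=\frac1n\sum_{i\in(j-n,j)}g(i)+O(\delta\omega_{l-1}),\qquad j>ln.
$$
With $G_l(x)=g((l-1)n+\lceil nx\rceil)$, Gronwall's inequality turns this into
$G_{l+1}=\mathcal TG_l+O(\delta\omega_{l-1})$, uniformly on $(0,1]$. By \eqref{Tdecay},
$e^{al}\omega_l\le C\omega_1+C\delta\sum_{i\le l-2}e^{ai}\omega_i$. Hence
$e^{al}\omega_l\le C\omega_1(1+C\delta)^l$.
\end{proof}

From now on, fix an arbitrary initial deck, and put
$$
m=\lceil\ell/2a\rceil,\qquad T=mn,\qquad L=\lceil2a^{-1}\log\ell\rceil.
$$
Call the items in $(T-n,T]$ \emph{final}. Their order is the deck after $m$ rounds.

\begin{lemma}\label{typical}
With probability at least $1-n^{-10}$, the list has the following properties.

\noindent i. A stretch of the list without final items contains at most $C\ell^6$ new items.

\noindent ii. Every terminal segment of the list that contains $M\ge\ell^9$ final items is
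$(M,C/\ell)$-regular on $(Ln,T]$.
\end{lemma}

\begin{proof}
Call the marker and the old items \emph{roots}. A \emph{family} consists of a root and its descendants,
and it fills the list from that root up to the next one. A \emph{block} is a union of consecutive
families. For a block $B$, given by a fixed set of roots, put $b_j=|B\cap(j-n,j)|$. Let $\pi_j$ be the
conditional probability that $j\in B$, given the first $j-1$ steps. It equals $b_j/n$, plus $1/n$ if $B$
contains the marker. Let $S=|B\cap[1,T]|$ and $\Delta_s=\sum_{j=1}^s(1_B(j)-\pi_j)$.

With $\vartheta=\ell^{-3}$, the processes $\exp(\pm\vartheta\Delta_s-\vartheta^2\sum_{j\le s}\pi_j)$ are
supermartingales. So, outside an event of probability $2e^{-\ell^2}$, we have
$|\Delta_s|\le\vartheta\sum_{j\le T}\pi_j+\ell^5$ for all $s\le T$. Since $\sum_{j\le T}\pi_j=S-\Delta_T$,
this implies
\begin{equation}\label{Delta}
\max_s|\Delta_s|\le\eta:=2S\ell^{-3}+2\ell^5.
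\end{equation}
There are $O(n^2)$ blocks, so we may assume that \eqref{Delta} holds for all of them.

Let $W_s=\frac1n\sum_{i\in B\cap(s-n,s]}(i+n-1-s)$. Then $W_s-W_{s-1}=(1-\frac1n)1_B(s)-b_s/n$, and so
$|W_s-W_0|\le\eta+m+S/n\le C\eta$. Also $|B\cap(s-n/2,s]|\le3W_s$. Covering $[1,T]$ by $3m$ such
intervals, we get $S\le9m(\min_sW_s+C\eta)$. Since $m\le\ell$, this gives
\begin{equation}\label{size}
S\le C\ell\min_sW_s+C\ell^6.
\end{equation}
A single family has $W_0\le1$, and a block without final items has $W_T=0$. In both cases
$S\le C\ell^6$. A stretch without final items consists of such a block and parts of at most two
families. This proves (i).

Let $B$ be a block with $M\ge\ell^8$ final items. Then $W_T\le M$, so $S\le C\ell M$ and
$\eta\le CM/\ell^2$. For $j>2n$, \eqref{Delta} gives
$$
b_j=\sum_{i\in(j-n,j)}\pi_i+O(\eta)=\avg_{i\in(j-n,j)}b_i+O(\eta).
$$
Apply Lemma \ref{average} to the function $b$ on the whole interval $(n,T]$, which is
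$(n,1/n)$-regular. The oscillation of $b$ on $(Ln,T]$ is at most $Ce^{-aL}S+Cm\eta\le CM/\ell$.
As $b_T=M+O(1)$, we have $b_j=M(1+O(1/\ell))$ on this interval. By \eqref{Delta} again, $B$ is
$(M,C/\ell)$-regular there. A terminal segment differs from a block by part of one family, that is, by
at most $C\ell^6$ new items. This proves (ii).
\end{proof}

For $0\le y<n$, let $\mathcal F_y$ reveal the list up to and including its $y$-th final item (only the
marker if $y=0$). Let $A$ be the set of unrevealed items. It contains $M=n-y$ final items, and we let
$F$ be the leftmost of these. By the chain rule and convexity, the relative entropy of the deck is at most
\begin{equation}\label{chain}
\sum_{y=0}^{n-1}E\,\Ent(F\mid\mathcal F_y),
\end{equation}
where the $y$-th entropy is taken relative to the uniform measure on the $M$ remaining final items.
Each such entropy is at most $\ell$. So the terms with $M<\ell^9$ contribute $O(\ell^{10})$.

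Let $M\ge\ell^9$. Outside an event of probability $n^{-5}$, whose contribution to \eqref{chain} is
negligible, the conclusions of Lemma \ref{typical} have conditional probability at least $1-n^{-5}$
given $\mathcal F_y$. Fix such a value of $\mathcal F_y$. Then $A$ is $(M,C/\ell)$-regular on $(Ln,T]$.
All probabilities below are conditional on $\mathcal F_y$.

In an admissible ordering, a final item may be followed by any item. So the rest of the list is a uniform
admissible ordering of $A$. By Lemma \ref{list}, we may generate it by independent uniform choices of
parents within $A$, with the last revealed entry serving as the marker. Define
$$
g(j)=P(j\preceq F),\qquad j\in A.
$$
For final $j$, this is $P(F=j)$. We claim that for all $j\in A$ with $j>(L+1)n$,
\begin{equation}\label{harmonic}
g(j)\le C\ell^7/M,\qquad\big|g(j)-\avg_{A\cap(j-n,j)}g\big|\le C\ell^{14}/M^2.
\end{equation}

To prove this, let $i_1\prec\dots\prec i_\nu$ be the items of $A\cap(j-n,j)$, and let $i_0$ be the marker.
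Regularity gives $\nu\asymp M$. Let $i_R$ be the parent of $j$. Let $F^-$ be the leftmost final item of
$A$ that is neither $j$ nor a descendant of $j$. Let $V$ and $V^-$ be the numbers of $i_1,\dots,i_\nu$
that are $\preceq F$ and $\preceq F^-$, respectively. If $F^-$ does not exist, put $V^-=\nu+1$.
The variable $V^-$ is a function of the parents of the items other than $j$. Given these parents, $R$
is uniform on $\{0,\dots,\nu\}$. Hence $R$ and $V^-$ are independent.

We check that
\begin{equation}\label{iff}
j\preceq F\quad\text{if and only if}\quad R<V^-.
\end{equation}
This is clear if $F^-$ does not exist. Otherwise, $j\preceq F$ is equivalent to $j\prec F^-$, because
$j$ precedes its descendants. Also $j$ lies after $i_R$ and before $i_{R+1}$, if the latter exists.
So it remains only to show that $R=V^-$ implies $F^-\prec j$. If $F^-<j$, then $F^-\in(j-n,j)$, so
$F^-=i_{V^-}$ and the implication holds. If $F^->j$, follow the ancestors of $F^-$ until reaching one,
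say $i$, that is less than $j$ or is the marker. It is among $i_0,\dots,i_\nu$. Each item of this line of
descent was inserted immediately after its parent, at a time later than $j$. So no item $\le j$ lies
between $i$ and $F^-$. Thus $i=i_{V^-}$, and if $j$ follows $i$, then it follows $F^-$. This proves \eqref{iff}.

We therefore have
$$
g(j)=\frac{EV^-}{\nu+1},\qquad\sum_{i\in A\cap(j-n,j)}g(i)=EV.
$$
Furthermore $\min(R,V^-)\le V\le V^-$, with $V=V^-$ unless $R<V^-$. Hence
$$
0\le EV^--EV\le E(V^-;R<V^-)=\frac{E(V^-)^2}{\nu+1}.
$$
By part (i) of Lemma \ref{typical}, $P(V>\ell^7)\le n^{-5}$. By independence,
$P(V^->\ell^7)P(R>\ell^7)\le P(V>\ell^7)$, and $P(R>\ell^7)\ge\frac12$. So $E(V^-)^2\le C\ell^{14}$, and
\eqref{harmonic} follows.

Apply Lemma \ref{average} to $g$ on $A\cap((L+1)n,T]$, with $\delta=C/\ell$. The oscillation of $g$ over
the final items of $A$ is at most
$$
Ce^{-a(m-L)}\frac{\ell^7}M+Cm\frac{\ell^{14}}{M^2}\le\frac{C\ell^9}{M\sqrt n}+\frac{C\ell^{15}}{M^2}.
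$$
The values of $g$ at these $M$ items sum to $1$, so
$$
\Ent(F\mid\mathcal F_y)\le M\sum_{j\in A,\ j\text{ final}}\Big(g(j)-\frac1M\Big)^2
\le\frac{C\ell^{18}}n+\frac{C\ell^{30}}{M^2}.
$$
Summing over $\ell^9\le M\le n$, we find that \eqref{chain} is $O(\ell^{21})$, uniformly in the initial
deck. By Lemma \ref{contract}, the relative entropy is $o(1)$ after $C\log\ell$ further rounds.
\hfill$\square$

\end{document}
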